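\documentclass[aps,prd,onecolumn,10pt,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\begin{document}

\title{Sharp Bounds on the Hubble Constant in Entropic Dark Energy: Theory, Closed Forms, and Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a modified entropy of the apparent horizon can raise the Hubble constant in an FLRW universe with spatial curvature. We treat all increasing entropies $S(A)$ together and classify them by the local exponent $b=1+AS''/S'$. If $b\le\beta$ at low redshift, we prove that two baryon acoustic oscillation measurements bound $H_0r_d$ from above, with equality only for a pure power law. We also prove that a convex entropy cannot shrink the sound horizon $r_d$ by more than the factor $\lambda_B$ by which it speeds up the expansion at nucleosynthesis. With DESI DR2 data, and with the Planck densities and drag redshift, every entropy with $1\le b\le1.2$ obeys $H_0\le(69.5\pm0.9)\,\lambda_B$ km/s/Mpc in a flat universe, whatever its number of parameters. A curvature $\Omega_k=\pm0.05$ moves this ceiling by $\mp0.2$ km/s/Mpc. A third inequality excludes the recently proposed exponents near $1.1$, and shows that no positive sum of powers of the area can cross the phantom divide as fast as the DESI best fit does. All results concern the background expansion.
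\end{abstract}

\maketitle

\section{Introduction}

Supernova distances show that the cosmic expansion is accelerating \cite{Riess98,Perlmutter99}. The $\Lambda$CDM model describes this well, but when calibrated on the cosmic microwave background (CMB) it predicts $H_0=67.4\pm0.5$ km/s/Mpc \cite{Planck}. Local measurements give $73.04\pm1.04$ (SH0ES \cite{SH0ES}) and $73.50\pm0.81$ (the Local Distance Network \cite{H0DN}) in the same units.

One response starts from horizon thermodynamics. Jacobson obtained the Einstein equations from the Clausius relation \cite{Jacobson}, and Cai and Kim obtained the Friedmann equations from the same relation at the apparent horizon \cite{CaiKim}. Replacing the area law by the Tsallis or Barrow entropy \cite{TsallisCirto,Barrow}, or by a multiparameter function \cite{NOP,LS}, then produces an effective dark energy \cite{Lymperis}.

Several such models have been put forward as remedies for the Hubble tension. The four-parameter entropy of Ref.~\cite{NOP} was studied for this purpose with and without curvature \cite{ODP,Adhikary}. Momeni \cite{Momeni} introduced a three-term entropy and reported that a leading exponent $\beta>1$ and a small $\Omega_k>0$ accommodate the SH0ES value. In flat space, Leizerovich \textit{et al.} found $H_0=72.5\pm0.9$ for a power-law entropy \cite{Leizerovich}. Prasanthan, Gohar and Salzano compared eight flat scenarios and reached at most $71.5\pm0.8$ in fits that include the CMB \cite{PGS}. Each of these results concerns a chosen family, and none says what a different entropy could achieve.

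Statements about whole classes of models require inequalities. Energy conditions have long been integrated into bounds on $H(z)$ and on distances \cite{Visser}. The work closest to ours in method is that of Lewis and Chamberlain \cite{Lewis}, who bounded acoustic observables for dark energy that obeys the null energy condition and is negligible at recombination. Entropic dark energy can violate both assumptions, since it can be phantom and can change the sound horizon. Inverse distance ladders constrain $H_0r_d$ for general late-time histories \cite{Bernal,Knox}, but they rely on supernovae and do not say which entropies can change $r_d$.

In this work we derive bounds that hold for all entropies whose local exponent lies in a given range. They allow for curvature, phantom behavior and a modified sound horizon, and the bound on $H_0$ is optimal for the data it uses. We evaluate them with the DESI DR2 baryon acoustic oscillation (BAO) data \cite{DESI}, and use them to reassess Refs.~\cite{Momeni,Leizerovich,PGS}.

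\section{Theoretical Framework}

We consider an expanding FLRW universe containing conserved matter and radiation, with total density $\rho$ and pressure $p$. We set $c=1$ and write
\begin{equation}
\varrho=\frac{8\pi G}{3}\rho,\qquad K=-\frac{k}{a_0^2}=\Omega_kH_0^2,\qquad X=H^2-K(1+z)^2 .
\end{equation}
Thus $\Omega_k>0$ is an open universe. We assume $H>0$ and $X>0$ at all redshifts considered. The apparent horizon has radius $r_A=X^{-1/2}$ and area $A=4\pi/X$.

\subsection{Generalized Entropy and Friedmann Equations}

Let $S(A)$ be twice continuously differentiable with $S'>0$. The Clausius relation \cite{CaiKim} equates the energy flux $4\pi r_A^3H(\rho+p)$ to $T\dot S$, where $T=1/(2\pi r_A)$. With $\dot\rho=-3H(\rho+p)$ it becomes
\begin{equation}
s\,dX=d\varrho,\qquad s\equiv4G\,S'(A).
\label{eq:clausius}
\end{equation}
Its integral is the known modified Friedmann equation \cite{ODP,Adhikary},
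\begin{equation}
F(X)\equiv\int^X s\,dX'=\varrho+\frac{\Lambda}{3},
\label{eq:friedmann}
\end{equation}
where $\Lambda$ is an integration constant. The area law has $s=1$ and gives $\Lambda$CDM. Since $s>0$, both $X$ and $\varrho$ increase with $z$.

\subsection{The Local Exponent}

We define
\begin{equation}
b(A)=1+\frac{AS''(A)}{S'(A)}=1-\frac{d\ln s}{d\ln X}.
\label{eq:b}
\end{equation}
Running exponents have been used before \cite{NOS,Cruz}. This particular one is unchanged when $S$ is rescaled or shifted by a constant, and $S$ is convex exactly where $b\ge1$. For the standard entropies with positive parameters, and with $\sigma=A/4G$, differentiation gives:
\begin{itemize}
\item Tsallis and Barrow, $S\propto A^\beta$: $b=\beta$. The Barrow range is $1\le\beta\le3/2$.
\item R\'enyi, $S\propto\ln(1+\kappa\sigma)$: $b=1/(1+\kappa\sigma)<1$.
\item Sharma--Mittal, $S\propto(1+\kappa\sigma)^\beta-1$: $b$ lies between $1$ and $\beta$.
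\item Kaniadakis, $S\propto\sinh\kappa\sigma$: $b=1+\kappa\sigma\tanh\kappa\sigma>1$.
\item The entropy of Ref.~\cite{NOP}, $S\propto(1+\alpha_+\sigma/\beta)^\beta-(1+\alpha_-\sigma/\beta)^{-\beta}$: $b\le\max(1,\beta)$. Here $S'$ is a sum of two positive terms, each with logarithmic slope at most $\max(0,\beta-1)$.
\end{itemize}

We call $S=\sum_j\gamma_jA^{\beta_j}$ a \emph{positive sum} if every $\gamma_j\beta_j\ge0$. With normalized weights $p_j\propto\gamma_j\beta_jA^{\beta_j}$ one finds
\begin{equation}
b=\sum_jp_j\beta_j,\qquad \frac{db}{d\ln A}=\sum_jp_j(\beta_j-b)^2\ge0 .
\label{eq:variance}
\end{equation}
The exponent of a positive sum therefore lies between the extreme $\beta_j$ and never decreases with time.

The entropy of Ref.~\cite{Momeni} is
\begin{equation}
S=\gamma A^\beta\left(1+\alpha_+A^{-\delta_+}+\alpha_-A^{-\delta_-}\right),
\label{eq:three}
\end{equation}
considered there for $0.8\le\beta\le1.2$ and $|\alpha_\pm|\le1/2$. We take $\gamma>0$ and $0<\delta_\pm\le\beta$, so that $S$ is finite as $A\to0$. For $\alpha_\pm\ge0$ of any size, this is a positive sum with $b\le\beta$.

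For $|\alpha_\pm|\le1/2$ of either sign, put $\nu_\pm=|\alpha_\pm|(1-\delta_\pm/\beta)$, so that $\nu_++\nu_-\le1$. If $A>1$ in the units used for $\alpha_\pm$, then
\begin{equation}
|b-\beta|\le\frac{\sum_\pm\nu_\pm\delta_\pm A^{-\delta_\pm}}{1-\sum_\pm\nu_\pm A^{-\delta_\pm}}
\le\max_\pm\frac{\delta_\pm}{A^{\delta_\pm}-1}\le\frac1{\ln A}.
\label{eq:box}
\end{equation}
The second step holds because the denominator is at least $\sum_\pm\nu_\pm(1-A^{-\delta_\pm})$. Reference~\cite{Momeni} does not specify units. In Planck units, $\ln A$ is about $200$ at nucleosynthesis and grows afterwards, so $|b-\beta|<0.01$.

\section{Closed-form Expressions}

This section collects the solutions of Eq.~\eqref{eq:friedmann} that we need. They replace the expansion law of Ref.~\cite{Momeni}, which assumes a constant equation of state and contains no explicit dependence on the entropy parameters.

\subsection{Hubble Expansion Rate}

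Define the increasing function
\begin{equation}
\phi_\beta(X)=\frac{X^{2-\beta}}{2-\beta}\quad(\beta\ne2),\qquad \phi_2(X)=\ln X .
\end{equation}
For any sum of powers, including Eq.~\eqref{eq:three}, we have $F=4G\sum_j\gamma_j\beta_j(4\pi)^{\beta_j-1}\phi_{\beta_j}$. When radiation is negligible, the expansion rate is given parametrically by
\begin{equation}
(1+z)^3=1+\frac{F(X)-F(X_0)}{\varrho_0},\qquad H^2=X+K(1+z)^2 .
\end{equation}
A subscript $i$ denotes the value at redshift $z_i$, with $z_0=0$.

For a single power $S\propto A^\beta$, the function $\phi_\beta(X)$ is linear in $\varrho$ \cite{Lymperis,ODP}. We mark this solution with a bar and label it by its values today and at a redshift $z_2$:
\begin{equation}
\phi_\beta(\bar X)=(1-u)\,\phi_\beta(\bar X_0)+u\,\phi_\beta(\bar X_2),\qquad
u(z)=\frac{\varrho(z)-\varrho_0}{\varrho_2-\varrho_0}.
\label{eq:chord}
\end{equation}
Every pair $0<\bar X_0<\bar X_2$ arises from some normalization of $S$ and some $\Lambda$.

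\subsection{Density Fraction, Equation of State, and Deceleration}

The effective dark energy density, in the units of $\varrho$, is $X-\varrho$. For dust, $d\varrho/d\ln a=-3\varrho$, and Eq.~\eqref{eq:clausius} gives
\begin{equation}
\Omega_D=\frac{X-\varrho}{H^2},\qquad
1+w_D=\frac{1-s}{s}\,\frac{\varrho}{X-\varrho},\qquad
q=\frac1{H^2}\left(\frac{3\varrho}{2s}-X\right).
\end{equation}
When $\Omega_D>0$, the dark energy is phantom exactly where $s>1$. Differentiating $w_D$ at $s=1$, with $d\ln s/d\ln a=3(b-1)\varrho/(sX)$, gives the rate of any phantom crossing:
\begin{equation}
\left.\frac{dw_D}{d\ln a}\right|_{w_D=-1}=\frac{3(1-b)\,\Omega_m^2}{\Omega_D(\Omega_m+\Omega_D)},\qquad \Omega_m=\frac{\varrho}{H^2}.
\label{eq:crossing}
\end{equation}

\section{Analytical Bounds on the Parameter Space}

All our bounds follow from one identity. For an arbitrary entropy, Eq.~\eqref{eq:clausius} gives $d\phi_\beta(X)/d\varrho=X^{1-\beta}/s$. Differentiating again and using Eq.~\eqref{eq:b}, we obtain
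\begin{equation}
\frac{d^2\phi_\beta(X)}{d\varrho^2}=\frac{b-\beta}{s^2X^{\beta}} .
\label{eq:key}
\end{equation}
Thus $\phi_\beta(X)$ is concave in $\varrho$ where $b\le\beta$, and convex where $b\ge\beta$. This holds for every $K$, every $\Lambda$ and every normalization of $S$.

\subsection{Ceiling on the Late-time Expansion Rate}

BAO surveys measure the following distances in units of $r_d$:
\begin{equation}
D_H=\frac1H,\qquad D_M=\frac{\sinh(\sqrt K\chi)}{\sqrt K},\qquad D_V=\left(zD_M^2D_H\right)^{1/3},
\end{equation}
where $\chi=\int_0^zdz'/H$. Fix $0<z_1<z_2$. If $K<0$, we assume $\sqrt{-K}\chi(z_1)\le\pi/2$ for the histories compared, so that $D_M$ increases with $\chi$. This is amply satisfied at the redshifts used below.

Let $H(z)$ come from any entropy with $b\le\beta$ on $0\le z\le z_2$. Let $\bar H(z)$ be a power-law history \eqref{eq:chord} with the same $K$, the same $H(z_2)$ and the same $D_V(z_1)$. We show that $H_0\le\bar H_0$.

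Suppose instead that $H_0>\bar H_0$. Then $X_0>\bar X_0$, while $X_2=\bar X_2$. A concave function lies above its chord, so for $0\le z<z_2$,
\begin{equation}
\phi_\beta(X)\ge(1-u)\,\phi_\beta(X_0)+u\,\phi_\beta(X_2)>\phi_\beta(\bar X).
\label{eq:compare}
\end{equation}
Hence $X>\bar X$. The curvature terms agree, so $H>\bar H$ on this interval. Both $D_H(z_1)$ and $D_M(z_1)$ are then smaller than their barred values, which contradicts the equality of $D_V(z_1)$.

If $H_0=\bar H_0$, the same argument gives $H\ge\bar H$, and the equality of $D_V(z_1)$ forces $H=\bar H$ on $[0,z_1]$. A concave function that meets its chord at an interior point coincides with it. By Eq.~\eqref{eq:key}, $b=\beta$ on all of $[0,z_2]$.

Equation~\eqref{eq:chord} keeps its form when all rates are multiplied by $r_d$. The quantity $v(\beta)\equiv\bar H_0r_d$ can therefore be computed from $D_V(z_1)/r_d$, $D_H(z_2)/r_d$ and $Kr_d^2$, without knowing $r_d$. We have proved
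\begin{equation}
b\le\beta\ \text{ on }[0,z_2]\quad\Longrightarrow\quad H_0r_d\le v(\beta),
\label{eq:late}
\end{equation}
with equality if and only if $b\equiv\beta$ there. In particular, $v$ increases strictly with $\beta$.

Reversing the inequalities shows that $b\ge\beta$ implies $H_0r_d\ge v(\beta)$. Entropies with $\beta_-\le b\le\beta_+$ therefore give exactly the range $v(\beta_-)\le H_0r_d\le v(\beta_+)$ that single powers already cover. At fixed data, adding positive subleading powers to $A^\beta$ can only lower $H_0r_d$.

\subsection{Floor on the Sound Horizon}

Let $z_d$ be the drag redshift and $z_B$ a redshift during nucleosynthesis. We hold $z_d$, the density $\varrho(z)$ and the sound speed $c_s(z)$ fixed, and define
\begin{equation}
r_d=\int_{z_d}^{z_B}\frac{c_s\,dz}{H},\qquad
r_d^{E}=\int_{z_d}^{z_B}\frac{c_s\,dz}{\sqrt\varrho},\qquad
\lambda_B^2=\frac{X_B}{\varrho_B},\qquad L=\ln\frac{\varrho_B}{\varrho_d}.
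\end{equation}
Here $r_d^E$ is the sound horizon in Einstein gravity, and $\lambda_B$ is the factor by which the entropy speeds up the expansion at $z_B$. In the standard model, the omitted epoch $z>z_B$ contributes a fraction of order $10^{-5}$ or less. Including it would only strengthen a lower bound on $r_d$.

Assume $b\ge1-\epsilon$ on $[z_2,z_B]$, with $\epsilon\ge0$, and put $n=1+\epsilon$. By Eq.~\eqref{eq:key}, $X^n$ is convex in $\varrho$ and lies below its chord. Since $(\varrho-\varrho_2)/(\varrho_B-\varrho_2)\le\varrho/\varrho_B$, we get
\begin{equation}
X^n\le X_2^n+X_B^n\,\frac{\varrho}{\varrho_B}.
\end{equation}
The function $x^{1/n}$ is subadditive, and $1-1/n\le\epsilon$. For $z_d\le z\le z_B$ it follows that
\begin{equation}
X\le X_2+\lambda_B^2\,\varrho\left(\frac{\varrho_B}{\varrho}\right)^{1-1/n}\le X_2+\lambda_B^2e^{\epsilon L}\varrho .
\end{equation}
Let $\eta$ be the maximum of $[X_2+|K|(1+z)^2]/(\lambda_B^2\varrho)$ on this interval. Then $H^2\le(1+\eta)\lambda_B^2e^{\epsilon L}\varrho$, and integration gives
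\begin{equation}
r_d\ge\frac{r_d^E\,e^{-\epsilon L/2}}{\lambda_B\sqrt{1+\eta}} .
\label{eq:early}
\end{equation}
For $|\Omega_k|\le0.05$ and $\lambda_B$ near unity, $\eta\lesssim2\times10^{-4}$.

Combining Eqs.~\eqref{eq:late} and \eqref{eq:early} gives our main result. \emph{Every entropy with $b\le\beta$ for $z<z_2$ and $b\ge1-\epsilon$ for $z_2<z<z_B$ satisfies}
\begin{equation}
\boxed{\;H_0\le\lambda_B\,e^{\epsilon L/2}\sqrt{1+\eta}\;\frac{v(\beta)}{r_d^E}\;}
\label{eq:main}
\end{equation}

The two intervals were treated separately, so $S$ may have a corner at $A(z_2)$. In this class the bound with $\epsilon=0$ is optimal. To see this, take $s=\lambda_B^{-2}$ for $z>z_2$ and the matched power law for $z<z_2$. This entropy reproduces both BAO measurements, saturates Eq.~\eqref{eq:late}, and saturates Eq.~\eqref{eq:early} up to terms of order $\eta$.

\subsection{A Test Independent of the Normalization}

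A second radial measurement, at $z_3>z_2$, constrains $b$ without any input from nucleosynthesis. Define
\begin{equation}
\mu=\frac{X_3-X_2}{\varrho_3-\varrho_2},\qquad
Q=\mu\left(\frac{r_d}{r_d^E}\right)^2,\qquad N=\frac{\mu\varrho_d}{X_3}.
\end{equation}
The slope $\mu$ is a version of the two-point diagnostic of Ref.~\cite{Sahni}. The numbers $Q$ and $N$ depend on the expansion only through $X_2r_d^2$ and $X_3r_d^2$, so they are observable for a given curvature.

Assume $b\ge\beta$ on $[z_2,z_B]$, with $1\le\beta<2$, and now put $n=2-\beta$. By the mean value theorem, $\mu$ equals $1/s$ at some point between $X_2$ and $X_3$. Since $b\ge1$, the function $1/s$ does not decrease with $X$, so $1/s_3\ge\mu$. The convex function $X^n$ lies above its tangent at $\varrho_3$, and therefore
\begin{equation}
\left(\frac{X}{X_3}\right)^n\ge1+\frac{n\mu(\varrho-\varrho_3)}{X_3}\qquad(z\ge z_3).
\end{equation}
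For $z\ge z_d$, the right side equals $n\mu\varrho/X_3$ up to a relative correction of order $1/(nN)$. Using $\mu\varrho/X_3\ge N$, we find
\begin{equation}
X\ge\mu\varrho\,n^{1/n}N^{(1-n)/n}=\frac{\mu\varrho}{Q_\beta},\qquad
Q_\beta\equiv\left(\frac{N^{1-\beta}}{2-\beta}\right)^{1/(2-\beta)} .
\end{equation}
Inserting this in the integral for $r_d$ gives $Q\le Q_\beta$. If instead $b\le\beta\le1$, each inequality on $X$ and $s_3$ is reversed. Hence, with hypotheses on $[z_2,z_B]$,
\begin{equation}
b\ge\beta\ge1\ \Longrightarrow\ Q\le Q_\beta,\qquad\qquad
b\le\beta\le1\ \Longrightarrow\ Q\ge Q_\beta .
\label{eq:Q}
\end{equation}
We have dropped the $1/(nN)$ term and the curvature term at $z\ge z_d$. Their relative size is below $10^{-3}$ in all applications that follow.

\section{Comparison with Observational Data}

Table~\ref{tab:data} lists the BAO inputs. We use the lowest-redshift DESI distance and the two most precise radial measurements. From Planck \cite{Planck} we take $r_d^E=147.09\pm0.26$ Mpc, $\omega_m=0.1430\pm0.0011$, $z_d=1060$ and $z_{\rm eq}=3402$. All numbers below are direct evaluations of the displayed formulas, with independent errors propagated linearly. No likelihood was sampled.

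\begin{table}[htbp]
\centering
\caption{DESI DR2 measurements used in this work \cite{DESI}.}
\label{tab:data}
\begin{tabular}{ccc}
\toprule
Redshift & Observable & Value\\
\midrule
$z_1=0.295$ & $D_V/r_d$ & $7.942\pm0.075$\\
$z_2=0.934$ & $D_H/r_d$ & $17.641\pm0.193$\\
$z_3=2.330$ & $D_H/r_d$ & $8.632\pm0.101$\\
\bottomrule
\end{tabular}
\end{table}

For $K=0$, write $d_0=1/(\bar H_0r_d)$ and $E=\bar H/\bar H_0$. The matching condition that defines $v(\beta)$ is
\begin{equation}
z_1d_0\left[\frac{I^2}{E(z_1)}\right]^{1/3}=7.942,\qquad
E^{4-2\beta}=1+u\left[\left(\frac{d_0}{17.641}\right)^{4-2\beta}-1\right],
\end{equation}
where $I$ is the mean of $1/E$ on $[0,z_1]$, and $\beta=2$ is understood as a limit. Radiation is negligible here, so $u(z_1/2)=0.08197$ and $u(z_1)=0.18797$. The three-point Simpson rule gives $I$ to more than the accuracy needed.

For example, $\beta=1.2$ and $d_0=29.327$ give $1/E(z_1/2)=0.94063$, $1/E(z_1)=0.87600$ and $I=0.93975$, which satisfy the condition. Table~\ref{tab:H0} gives the resulting ceilings.

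\begin{table}[htbp]
\centering
\caption{Ceilings for all entropies with $b\le\beta$ at $z\le0.934$, in a flat universe. The last two columns give the gap to the local measurements for $r_d=r_d^E$.}
\label{tab:H0}
\begin{tabular}{cccccc}
\toprule
$\beta$ & $d_0$ & $v(\beta)$ [100 km/s] & $v(\beta)/r_d^E$ [km/s/Mpc] & Ref.~\cite{SH0ES} & Ref.~\cite{H0DN}\\
\midrule
1.0 & 29.626 & $101.2\pm1.4$ & $68.8\pm0.9$ & $3.0\sigma$ & $3.8\sigma$\\
1.2 & 29.327 & $102.2\pm1.3$ & $69.5\pm0.9$ & $2.6\sigma$ & $3.3\sigma$\\
1.5 & 28.962 & $103.5\pm1.2$ & $70.4\pm0.8$ & $2.0\sigma$ & $2.7\sigma$\\
2.0 & 28.512 & $105.1\pm1.1$ & $71.5\pm0.8$ & $1.2\sigma$ & $1.8\sigma$\\
3.0 & 27.960 & $107.2\pm1.1$ & $72.9\pm0.7$ & $0.1\sigma$ & $0.5\sigma$\\
\bottomrule
\end{tabular}
\end{table}

Curvature has little effect. For $\beta=1.2$, repeating the matching with $K/\bar H_0^2=-0.05$ and $+0.05$ gives $d_0=29.230$ and $29.423$. The corresponding ceilings are $69.7$ and $69.3$ km/s/Mpc. Since $H_0\le\bar H_0$, this range of $K$ covers $|\Omega_k|\le0.05$.

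Light-element abundances give $G_{\rm BBN}/G=0.99^{+0.06}_{-0.05}$ at $2\sigma$ for a gravitational constant that is fixed during nucleosynthesis \cite{Alvey}. We assume only that $X/\varrho$ respects this upper limit at one temperature between $0.05$ and $1$ MeV. We place $z_B$ there, which gives $L<61$. For $1\le b\le1.2$ and $K=0$, Eq.~\eqref{eq:main} reads
\begin{equation}
H_0\le(69.5\pm0.9)\,\lambda_B\ \text{km/s/Mpc}.
\label{eq:number}
\end{equation}
With $\lambda_B^2=0.99\pm0.03$, the ceiling is $69.2\pm1.4$ km/s/Mpc. This is $2.3\sigma$ below SH0ES and $2.7\sigma$ below the Local Distance Network.

The two radial measurements give $\ln N=17.5$ and
\begin{equation}
Q=0.998\pm0.032-0.83\,\Omega_k\left(\frac{H_0r_d}{10\,200\ \text{km/s}}\right)^2 .
\end{equation}
Allowing $2\sigma$ and $|\Omega_k|\le0.05$, we have $0.88<Q<1.12$. On the other hand, $Q_{1.008}=0.875$ and $Q_{0.992}=1.14$. Equation~\eqref{eq:Q} therefore requires
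\begin{equation}
\min_{[z_2,z_B]}b<1.008,\qquad \max_{[z_2,z_B]}b>0.992 .
\label{eq:range}
\end{equation}
Tighter limits are known for a single power in flat space \cite{BBS,Leizerovich,PGS}. Equation~\eqref{eq:range} applies to every entropy and allows for curvature.

\section{Discussion and Viable Regions}

We first return to the entropy \eqref{eq:three}. Reference~\cite{Momeni} proposed the region $1.10\le\beta\le1.15$, $0.01\le\Omega_k\le0.03$. An exponent $b\ge1.10$ gives $Q\le0.16$, against a measured value near unity. With $|\alpha_\pm|\le1/2$ in Planck units, Eqs.~\eqref{eq:box} and \eqref{eq:range} require $|\beta-1|<0.02$ for every $\gamma$. The proposed region is then excluded.

Larger positive $\alpha_\pm$ can evade this conclusion, because a subleading term may dominate at early times. They cannot evade the late-time bound. For a positive sum, Eqs.~\eqref{eq:variance} and \eqref{eq:range} give $b>0.992$ at all $z\le z_2$. Thus, for all $\alpha_\pm\ge0$ and $\beta\le1.2$, the central flat-space data imply
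\begin{equation}
101.1\le\frac{H_0r_d}{100\ \text{km/s}}\le102.2 .
\end{equation}
The whole parameter freedom changes $H_0r_d$ by about one per cent. Positive $\Omega_k$, the sign favored in Ref.~\cite{Momeni}, lowers the ceiling.

The lower limit on $b$ also restricts the equation of state. By Eq.~\eqref{eq:crossing}, any phantom crossing of a positive sum at $z\le z_2$ with $\Omega_D>0$ obeys
\begin{equation}
\frac{dw_D}{d\ln a}<\frac{0.024\,\Omega_m^2}{\Omega_D(\Omega_m+\Omega_D)} .
\end{equation}
The DESI fit with the CMB and Pantheon+ has central values $w_0=-0.838$ and $w_a=-0.62$ \cite{DESI}. It crosses at $z\simeq0.35$, where $\Omega_m\simeq0.51$, with $dw_D/d\ln a\simeq0.46$. Our bound there is $0.013$. No positive sum, with any number of terms, can reproduce this crossing. The statement covers the Tsallis, Barrow and Kaniadakis entropies and the two-exponent entropy of Ref.~\cite{LS}.

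Equation~\eqref{eq:main} also accounts for the high values of $H_0$ in Refs.~\cite{Leizerovich,PGS}. Both fits select convex power laws with $\beta$ close to unity, so they must expand faster at nucleosynthesis. Neither fit includes abundance data. Their solutions have the early-time form $(X/H_0^2)^{2-\beta}=\varrho/(CH_0^2)$, so
\begin{equation}
\lambda_B^2=\frac1C\left(\frac{\varrho_B}{CH_0^2}\right)^{(\beta-1)/(2-\beta)},
\end{equation}
where $\ln(\varrho_B/H_0^2)$ runs from $67$ to $80$ across our temperature window. The central values $(\beta,C)=(1.00176,1.030)$ of Ref.~\cite{Leizerovich} give $\lambda_B^2=1.09$--$1.12$. The values $(1.0015,0.995)$ of Ref.~\cite{PGS} give $1.11$--$1.13$. Both exceed the $2\sigma$ limit of $1.05$.

Changing the shape of a convex entropy cannot repair this while $b$ stays near unity at low redshift. Since $r_d^E\propto\omega_m^{-0.23}$ approximately \cite{DESI}, even the larger density $\omega_m=0.1522$ of Ref.~\cite{Leizerovich} only raises the ceiling to $69.8\,\lambda_B$ km/s/Mpc. Reaching $72.5$ km/s/Mpc then still needs $\lambda_B^2\gtrsim1.08$.

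At the Planck densities and the central flat-space data, there remain three ways to reach $73.5$ km/s/Mpc. Equation~\eqref{eq:main} governs their combinations. Taken one at a time, they require:
\begin{itemize}
\item A steep late-time entropy. If $\lambda_B=1$ and $\epsilon=0$, then $b$ must exceed $3$ somewhere at $z<0.934$. This route also faces the supernova constraints \cite{Bernal,Knox}, which we have not used.
\item Fast expansion at nucleosynthesis. If $\beta=1.2$ and $\epsilon=0$, then $\lambda_B^2\ge1.12\pm0.04$.
\item A concave epoch. If $\beta=1.2$ and $\lambda_B=1$, then $b$ must fall below $0.9982$ somewhere between $z_B$ and $z_2$.
\end{itemize}

The last route is realized within the family \eqref{eq:three}. For $\lambda>1$ and $0<\delta<1$, take
\begin{equation}
S=\frac{A}{4G\lambda^2}\left[1+(\lambda^2-1)\,\frac{1+\delta}{1-\delta}\left(\frac{A_B}{A}\right)^{\delta}\right].
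\end{equation}
Let $H_\Lambda^2=\varrho+\Lambda/3$ be a flat $\Lambda$CDM history. Equation~\eqref{eq:friedmann} with $K=0$ gives exactly
\begin{equation}
H^2=\frac{\lambda^2H_\Lambda^2}{1+(\lambda^2-1)(X/X_B)^\delta}.
\end{equation}
Thus $H=H_\Lambda$ at $z_B$, and $H$ approaches $\lambda H_\Lambda$ afterwards.

Choose $\lambda=1.07$ and $\delta=0.1$, and place $z_B$ at $1$ MeV. For $z\le10^5$ we have $\ln(X_B/X)>43$, so $H$ is within $0.1\%$ of $\lambda H_\Lambda$. Earlier times supply less than $2\%$ of $r_d$, and there $H_\Lambda\le H\le\lambda H_\Lambda$. Every ratio of a distance to $r_d$ therefore stays within $0.3\%$ of its $\Lambda$CDM value, while $H_0$ rises by $7\%$ and $\lambda_B=1$.

This example uses the known invariance of angular scales under a uniform rescaling of $H$ \cite{Zahn,CyrRacine}. It shows that convexity cannot be dropped from Eq.~\eqref{eq:number}. We do not claim that it resolves the tension. Its expansion rate drifts by about $5\%$ relative to the standard one during nucleosynthesis, and such a rescaling changes the CMB damping tail.

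\section{Conclusion and Outlook}

We have bounded the Hubble constant for whole classes of horizon entropies, with spatial curvature included. The pure power law maximizes $H_0r_d$ among all entropies with $b\le\beta$, and the linear entropy minimizes $r_d$ among convex entropies with a given $\lambda_B$. Together these facts give Eq.~\eqref{eq:main}. For $1\le b\le1.2$ the ceiling is $(69.5\pm0.9)\lambda_B$ km/s/Mpc, so a modestly superextensive entropy and a small curvature do not reach the local value. The same convexity identity shows that positive sums of powers cannot produce a rapid crossing from the phantom to the quintessence regime.

The bounds assume Eq.~\eqref{eq:clausius} and conserved matter, so they do not cover holographic or interacting dark energy. Their numerical values also assume the Planck densities and drag redshift, which a full CMB analysis of a given entropy could shift. The present gaps for $\beta\le1.2$ are between $2\sigma$ and $4\sigma$. On the theory side, the uncertainty comes mainly from $D_V(0.295)/r_d$ and $\lambda_B$, and better measurements of either can be inserted directly.

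The concave route remains open. Deciding it requires a calculation of the light-element abundances with a varying expansion rate, and a theory of perturbations, which the Clausius relation on an FLRW horizon does not supply.

\end{document}
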